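\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Center transversals of depth $2/(2n+1)$]{Center transversals of depth $2/(2n+1)$, and a counterexample to the centerline conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The center transversal theorem gives, for any $m$ measures on $\R^{m+n-1}$, a projection to $\R^n$ with a point of depth at least $\frac1{n+1}$ for all the marginals. Blagojevi\'c, Karasev and Magazinov raised this depth by $\frac1{3(n+1)^3}$, using $m$ or $2m$ additional dimensions.

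We raise it to $\frac2{2n+1}$. For even $n$ we need at most $2\lceil 2m/n\rceil$ additional dimensions, and we show that no gain in depth is possible with fewer than $2m/n$. For $n=2$ both the depth and the dimension are optimal. We also disprove, for every $d\ge4$, the conjecture of Bukh, Matou\v sek and Nivasch that every measure on $\R^d$ has a line of depth $\frac2{d+2}$.
\end{abstract}

\maketitle

\section{Introduction}

All measures in this paper are Borel probability measures.

\begin{definition}
The \textbf{depth} of a point or a nonempty set $Y\subseteq\R^N$ with respect to a measure $\mu$ is
\[
\depth_\mu(Y):=\inf\{\mu(H): H\text{ is a closed half-space containing }Y\}.
\]
For a linear subspace $\Gamma\subseteq\R^N$, the \textbf{marginal} $\Gamma_*\mu$ is the image of $\mu$ under the orthogonal projection $\pi_\Gamma$ onto $\Gamma$.
\end{definition}

Let $\mu_1,\dots,\mu_m$ be measures on $\R^N$, where $N\ge m+n-1$. The center transversal theorem of Dol'nikov \cite{Dol} and of \v Zivaljevi\'c and Vre\'cica \cite{ZV} provides an $n$-dimensional subspace $\Gamma$ and a point of $\Gamma$ with depth at least $\frac1{n+1}$ for every $\Gamma_*\mu_i$. The number $\frac1{n+1}$ is called the Rado bound. Magazinov and P\'or \cite{MP} showed that for one measure a single additional dimension suffices to exceed it. For several measures the following is known.

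\begin{theorem}[Blagojevi\'c, Karasev and Magazinov \cite{BKM}]\label{th:BKM}
Let $n\ge2$. Suppose that $N\ge 2m+n-1$, and that $N\ge 3m+n-1$ if $n+1$ is a power of $2$. Then the Rado bound in the center transversal theorem can be replaced by $\frac1{n+1}+\frac1{3(n+1)^3}$.
\end{theorem}

This was extended to mass assignments, with the same depth, in \cite{AC}. To our knowledge, neither the depth nor the dimension has been improved for $n\ge3$. The authors of \cite{BKM} asked whether their bounds on $N$ are optimal, and whether a bound of the form $N>n+cm+c'$ must have $c>1$. Our main result, proved in Section~\ref{sec:main}, is the following.

\begin{theorem}[Center transversal theorem with depth $\frac2{2n+1}$]\label{th:main}
Let $m\ge1$ and $n\ge2$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $n$ is even and $N\ge m+n-1+2\lceil 2m/n\rceil$;
\item[(b)] $N\ge 2m+n-1$, and either $n+1$ is not a power of $2$ or $m=1$;
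\item[(c)] $N\ge 3m+n-1$.
\end{enumerate}
Then for any measures $\mu_1,\dots,\mu_m$ on $\R^N$ there are an $n$-dimensional linear subspace $\Gamma$ and a point $x\in\Gamma$ such that, for all $i$,
\[
\depth_{\Gamma_*\mu_i}(x)\ \ge\ \frac2{2n+1}=\frac1{n+1}+\frac1{(n+1)(2n+1)}.
\]
\end{theorem}

Thus the gain over the Rado bound has order $n^{-2}$ instead of $n^{-3}$ in all cases of Theorem~\ref{th:BKM}. The case $m=1$, $n=2$ is due to Bukh, Matou\v sek and Nivasch \cite{BMN}. The next theorem shows how much room is left.

\begin{theorem}\label{th:lower}
Let $m\ge1$ and $n\ge2$.
\begin{enumerate}
\item[(a)] If $n\le N<m+n-1+2m/n$, then there are $m$ measures on $\R^N$ such that no $n$-dimensional subspace contains a point of depth greater than $\frac1{n+1}$ for all the marginals.
\item[(b)] For $n=2$ and $N=2m+1$, the depth $\frac25$ in Theorem~\ref{th:main} cannot be increased.
\end{enumerate}
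\end{theorem}

Let $N(m,n)$ be the least dimension in which some constant greater than the Rado bound can be guaranteed. The two theorems give $N(m,2)=2m+1$ and, for all even $n$,
\begin{equation}\label{eq:threshold}
\lceil 2m/n\rceil\ \le\ N(m,n)-(m+n-1)\ \le\ 2\lceil 2m/n\rceil .
\end{equation}
So the dimension in Theorem~\ref{th:BKM} is optimal for $n=2$, and is not optimal for even $n\ge6$ and $m\ge5$. The second question of \cite{BKM} has a positive answer: $c\ge1+2/n$ is necessary for every $n$. For even $n$ the value $c=1+4/n$ is admissible. For odd $n$ we improve the depth in Theorem~\ref{th:BKM}, but not the dimension.

It is natural to hope for a much larger depth. Let
\[
\delta_d:=\inf_\mu\,\sup_\ell\,\depth_\mu(\ell),
\]
where $\mu$ runs over the measures and $\ell$ over the lines in $\R^d$. This is the optimal depth for $m=1$, $N=d$, $n=d-1$. The centerflat conjecture of \cite{BMN} asserts that every measure on $\R^d$ has a $k$-flat of depth $\frac{k+1}{k+d+1}$. Bukh and Nivasch \cite{BN} proved that $\delta_d\le\frac2{d+2}$, so for lines the conjecture says that equality holds. This is true for $d\le3$. We show that it fails in every higher dimension, and also asymptotically.

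\begin{theorem}[The centerline conjecture is false]\label{th:lines}
For every $d\ge4$,
\[
\frac2{2d-1}\le\delta_d<\frac2{d+2}.
\qquad\text{Moreover,}\qquad
\limsup_{d\to\infty}\,d\,\delta_d\le\frac{12}{1+2\sqrt7}<1.91 .
\]
\end{theorem}

The idea of attaching a simplex to a measure of small depth is due to Magazinov and P\'or. The idea of covering a Grassmannian by open sets that carry such simplices comes from \cite{BKM}. To these we add an exchange lemma, which produces the simplex for all depths below $\frac2{2n+1}$, and the use of a rational Pontryagin class. The measures in Theorem~\ref{th:lines} are continuous versions of the stretched grid used in \cite{BN}. The new step there is to follow the depths of the endpoints of a segment along with the depth of the segment itself.

\section{Frames assigned to a measure}\label{sec:frames}

Fix $n\ge2$ and put $\alpha:=\frac2{2n+1}$. Let $\mathcal F$ be the $(N+1)$-dimensional space of affine functions on $\R^N$, with any scalar product. Let $G=G_n(\mathcal F)$ be the Grassmannian of its $n$-dimensional linear subspaces. If $\mu_k\to\mu$ weakly and $f_k\to f$ in $\mathcal F$, then
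\begin{equation}\label{eq:usc}
\limsup_k\mu_k(f_k\ge0)\le\mu(f\ge0).
\end{equation}
This is the portmanteau theorem for the closed set $\{(y,f):f(y)\ge0\}$.

\begin{definition}
A function $f\in\mathcal F$ is \textbf{light} for $\mu$ if $\mu(f\ge0)<\alpha$. For $V\in G$, let $A(V)$ be the set of light functions in $V$.
\end{definition}

By \eqref{eq:usc}, the light functions form an open set. Negative constants are light. Hence, if $A(V)=\emptyset$, then $V$ contains no nonzero constant, and so
\begin{equation}\label{eq:V}
V=\{y\mapsto\langle v,y-x\rangle: v\in\Gamma\}
\end{equation}
for an $n$-dimensional subspace $\Gamma$ and a point $x\in\Gamma$. For $V$ of this form, $A(V)=\emptyset$ is equivalent to $\depth_{\Gamma_*\mu}(x)\ge\alpha$. To prove Theorem~\ref{th:main} we must therefore find $V\in G$ that contains no light function for any $\mu_i$.

For the rest of this section, $\mu$ and $V$ are fixed.

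\begin{definition}
A \textbf{frame} is an $(n+1)$-tuple $\sigma=(a_0,\dots,a_n)$ of elements of $V$ whose convex hull contains $0$ in its interior. It is \textbf{light} if all $a_i$ are light. We write $\sigma[i\to u]$ for the tuple obtained by replacing $a_i$ with $u$.
\end{definition}

If the convex hull of some functions contains $0$, then at every point of $\R^N$ one of them is nonnegative. Since $n\alpha<1$, this cannot happen for $n$ or fewer light functions. By Carath\'eodory's theorem, every $(n+1)$-tuple in $A(V)$ with $0$ in its convex hull is thus a frame. In particular, $V$ contains a light frame if and only if $0\in\conv A(V)$.

Let $\sigma$ be a light frame. The $n+1$ cones spanned by $n$ of its members cover $V$ and have disjoint interiors. If $u\in A(V)$ and $-u$ lies in the cone that omits $a_i$, then $0\in\conv\sigma[i\to u]$. So $\sigma[i\to u]$ is a frame, which means that $-u$ is interior to that cone. Hence there is exactly one index $i$ for which $\sigma[i\to u]$ is a frame. We call it the \textbf{type} of $u$ and denote it by $\tau_\sigma(u)$.

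\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $\sigma$ be a light frame, let $u\in A(V)$ have type $i$, and put $\sigma'=\sigma[i\to u]$. Then $\tau_{\sigma'}=\tau_\sigma$ on $A(V)$.
\end{lemma}

\begin{proof}
Let $v\in A(V)$, and suppose that $j=\tau_\sigma(v)$ differs from $k=\tau_{\sigma'}(v)$. Since $\sigma[i\to v]=\sigma'[i\to v]$, we have $j=i$ if and only if $k=i$. So $i,j,k$ are distinct.

In the list $a_0,\dots,a_n,u,v$, give weight $1$ to the five members $u,v,a_i,a_j,a_k$, and weight $2$ to the other $n-2$. The total weight is $2n+1$. Each member of weight $1$ is omitted by one of the frames
\[
\sigma,\qquad\sigma',\qquad\sigma[j\to v],\qquad\sigma'[k\to v].
\]
At any point of $\R^N$ some member of the list is nonnegative. If this member has weight $1$, then a frame that omits it supplies a second nonnegative member. Thus at every point the nonnegative members have total weight at least $2$. Integrating against $\mu$ gives $2<(2n+1)\alpha=2$, a contradiction.
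\end{proof}

\begin{lemma}\label{lem:classes}
Let $\sigma$ be a light frame, and put $A_i=\tau_\sigma^{-1}(i)$. Then every tuple in $\conv A_0\times\dots\times\conv A_n$ is a frame. Every light frame has exactly one member in each $A_i$. The unordered partition of $A(V)$ into the \textbf{classes} $A_0,\dots,A_n$ does not depend on $\sigma$.
\end{lemma}

\begin{proof}
Given $f_i\in A_i$ for each $i$, substitute $f_0,\dots,f_n$ into $\sigma$ one after another. By Lemma~\ref{lem:exchange}, every step yields a light frame with the same type function. So $(f_0,\dots,f_n)$ is a frame and defines the same partition.

The vectors that complete $n$ given vectors to a frame form a convex set. We may therefore replace $A_0,\dots,A_n$ by their convex hulls, one at a time. This proves the first claim.

Now take any light frame, write $0$ as a convex combination of its members, and collect the terms by classes. If a class were missing, $0$ would lie in the convex hull of at most $n$ members of a frame, which is impossible. So after reordering the frame belongs to $A_0\times\dots\times A_n$, and the remaining claims follow.
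\end{proof}

\section{Frames and characteristic classes}\label{sec:classes}

Let $\gamma$ be the tautological bundle over $G$, with Stiefel--Whitney classes $w_i\in H^i(G;\F_2)$ and first Pontryagin class $p_1\in H^4(G;\Q)$. Let $\widetilde G\to G$ be the double cover by oriented subspaces, and let $e\in H^n(\widetilde G;\Q)$ be the Euler class. The symmetric group $\Sym_{n+1}$ acts on $W=\{x\in\R^{n+1}:\sum x_i=0\}$ by permuting coordinates. For a measure $\mu$ put
\[
U(\mu):=\{V\in G: 0\in\conv A(V)\}.
\]

\begin{lemma}\label{lem:flat}
The set $U(\mu)$ is open. Over it, $\gamma$ is the bundle with fiber $W$ associated with a principal $\Sym_{n+1}$-bundle.
\end{lemma}

\begin{proof}
A light frame in $V$ projects orthogonally to a light frame in every nearby subspace. So $U(\mu)$ is a union of open sets $U_\beta$ that carry continuous light frames $\sigma_\beta(V)$. Each of these orders the classes of $A(V)$. On overlaps the orders differ by permutations, which are locally constant because being a frame is an open condition. Hence the orderings of the classes form a principal $\Sym_{n+1}$-bundle over $U(\mu)$.

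Let $(\varphi_\beta)$ be a partition of unity subordinate to $(U_\beta)$. For a class $C$ of $A(V)$, let $g_C$ be the average, with weights $\varphi_\beta(V)$, of the members of the frames $\sigma_\beta(V)$ that lie in $C$. By Lemma~\ref{lem:classes}, the vectors $g_C$ form a frame. Multiply them by the barycentric coordinates of $0$, so that $\sum_Cg_C=0$. For an ordering $C_0,\dots,C_n$, the map $x\mapsto\sum x_ig_{C_i}$ is then an isomorphism $W\to V$. These isomorphisms are continuous in $V$ and equivariant.
\end{proof}

\begin{lemma}\label{lem:section}
There is an open set $U'(\mu)\subseteq G$ over which $\gamma$ has a nowhere vanishing section, and such that $U(\mu)\cup U'(\mu)=\{V\in G:A(V)\ne\emptyset\}$.
\end{lemma}

\begin{proof}
The set on the right is open, and near each of its points $\gamma$ has a section with light values. A partition of unity gives a section $s$ over this set with $s(V)\in\conv A(V)$. It can vanish only on $U(\mu)$. Take $U'(\mu)=\{s\ne0\}$.
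\end{proof}

\begin{lemma}\label{lem:vanish}
The following classes restrict to zero on $U(\mu)$: the class $p_1$; the class $w_n$, if $n+1$ is not a power of $2$; and the class $w_1w_n$, in all cases.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flat}, $\gamma$ becomes trivial on a finite cover of $U(\mu)$. A finite covering map induces an injection in rational cohomology, so $p_1$ vanishes. The other claims follow from \cite[Lemmas 3.3 and 3.4]{BKM}. These state that in $H^*(\Sym_{n+1};\F_2)$ we have $w_1(W)w_n(W)=0$ if $n+1\ge4$ is a power of $2$, and $w_n(W)=0$ if $n+1$ is not a power of $2$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
\begin{enumerate}
\item[(i)] If $N+1\ge n+r+s$, then $w_1^sw_n^r\ne0$ in $H^*(G;\F_2)$.
\item[(ii)] If $n=2l$ and $N+1\ge n+m+2q$ with $q\ge1$, then $e^mp_1^{lq}\ne0$ in $H^*(\widetilde G;\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the computation of \cite[Section 4.2]{BKM}. The class $w_n^r$ is the Schubert class of the partition $(r,\dots,r)$ with $n$ parts. By Pieri's formula, the class of $(r+s,r,\dots,r)$ occurs in $w_1^sw_n^r$ with coefficient $1$.

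(ii) By restricting to a smaller Grassmannian we may assume that $N+1=n+m+2q$. Project $m$ orthonormal vectors of $\mathcal F$ to the fibers of $\gamma$. The resulting section of $\gamma^{\oplus m}$ is transversal to the zero section. Its zero set in $\widetilde G$ is the connected manifold $M=\widetilde G_{2l}(\R^{2l+2q})$ of dimension $4lq$. Hence
\[
\langle e^mp_1^{lq},[\widetilde G]\rangle=\pm\langle p_1^{lq},[M]\rangle .
\]
It is classical (see \cite{Borel,Mat}) that $c_i\mapsto p_i$ defines a degree-doubling ring isomorphism
\[
H^*(G_l(\mathbb C^{l+q});\Q)\cong H^*(G_{2l}(\R^{2l+2q});\Q).
\]
The class $-c_1$ is the hyperplane class of the Pl\"ucker embedding, so $c_1^{lq}\ne0$. Thus $p_1^{lq}$ is nonzero on $G_{2l}(\R^{2l+2q})$, and hence also on its double cover $M$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Suppose that every $V\in G$ contains a light function for some $\mu_i$. By Lemma~\ref{lem:section}, the $2m$ open sets $U(\mu_i)$ and $U'(\mu_i)$ cover $G$. We use the Lusternik--Schnirelmann principle: if a class is chosen for each set of a finite open cover and vanishes on that set, then the product of the chosen classes is zero.

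\subsection{}
Assume (a), and put $l=n/2$ and $q=\lceil m/l\rceil$. Lift the cover to $\widetilde G$. The class $e$ vanishes over each $U'(\mu_i)$, and $p_1$ vanishes over each $U(\mu_i)$. So $e^mp_1^m=0$. Since $lq\ge m$, this contradicts Lemma~\ref{lem:nonzero}(ii).

\subsection{}
The class $w_n$ vanishes on each $U'(\mu_i)$. By Lemma~\ref{lem:vanish} we obtain $w_1^mw_n^{2m}=0$, and even $w_n^{2m}=0$ if $n+1$ is not a power of $2$. This contradicts Lemma~\ref{lem:nonzero}(i) in case (c), and in case (b) when $n+1$ is not a power of $2$.

\subsection{}
It remains to treat one measure $\mu$ with $N\ge n+1$. Here we follow \cite{MP}, with Lemma~\ref{lem:flat} in place of their Structural Lemma. After a projection we may assume that $N=n+1$. By \eqref{eq:usc} and the compactness of $G$, our assumption persists for all measures weakly close to $\mu$. So we may assume that $\mu$ has a continuous positive density that decays exponentially.

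Every marginal $\Gamma_*\mu$, for $\Gamma\in G_n(\R^{n+1})$, now has maximal depth less than $\alpha$, and $\alpha<1/n$. In this situation \cite[Proposition 3 and Lemma 4]{MP} state the following. The marginal has a unique deepest point $x(\Gamma)$, which depends continuously on $\Gamma$. Moreover, there are $n+1$ half-spaces of $\Gamma$ with $x(\Gamma)$ on their boundary, each of measure equal to the depth of $x(\Gamma)$, whose normals have $0$ in their convex hull.

Thus \eqref{eq:V} with $x=x(\Gamma)$ defines a continuous map $G_n(\R^{n+1})\to U(\mu)$. It pulls $\gamma$ back to the tautological bundle of $G_n(\R^{n+1})\cong\R\mathrm P^n$. By Lemma~\ref{lem:flat}, this bundle is associated with a homomorphism $\pi_1(\R\mathrm P^n)=\mathbb Z/2\to\Sym_{n+1}$. The image is not transitive, because $n+1\ge3$, so it fixes a nonzero vector of $W$. The bundle therefore has a nowhere vanishing section. But its class $w_n$ is nonzero. This contradiction completes the proof.\qed

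\section{Proof of Theorem \ref{th:lower}}

Both parts use measures of the following kind.

\begin{lemma}\label{lem:shallow}
Let $y_1,\dots,y_{n-1}\in\R^n$ be affinely independent points with affine hull $L$. Let $\nu$ have mass $\frac1{n+1}$ at each $y_k$, and let the rest of $\nu$ be absolutely continuous and supported in a closed ball disjoint from $L$. Then every point has depth at most $\frac1{n+1}$.
\end{lemma}

\begin{proof}
Given $x$, we choose affine functions $f$ and $g$ that vanish at $x$, with $f\neq0$ and $f|_L=0$.

If $x\notin L$, choose the sign of $f$ so that $\{f\ge0\}$ carries at most half of the mass $\frac2{n+1}$ of the ball, and let $g|_L=-1$. If $x\in L$, choose $f$ negative on the ball. Some barycentric coordinate $\lambda$ of $L$ is positive at $x$, and we let $g=\lambda-\lambda(x)$ on $L$. Then $g$ is negative at all the $y_k$ but one.

In both cases $\limsup_{\eps\to0^+}\nu(f+\eps g\ge0)\le\frac1{n+1}$.
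\end{proof}

\subsection{}
We prove (a). An example in $\R^N$ projects to an example in any subspace of dimension at least $n$. So we may assume that $N=m+n-1+j$ with $j\ge0$ and $nj<2m$. Fix affinely independent points $z_1,\dots,z_m\in\R^N$. The $n$-dimensional subspaces $\Gamma$ with $\pi_\Gamma z_1=\dots=\pi_\Gamma z_m$ form a Grassmannian $X\cong G_n(\R^{n+j})$ of dimension $nj$.

Consider families of vectors $u_{ik}\in\R^N$, where $1\le i\le m$ and $1\le k\le n-1$. The matrices of size $n\times(n-1)$ with dependent columns have codimension $2$. So, for fixed $\Gamma$, the families for which $\pi_\Gamma u_{i1},\dots,\pi_\Gamma u_{i,n-1}$ are dependent for every $i$ form an algebraic set of codimension $2m$. Since $\dim X<2m$, the union of these sets over $\Gamma\in X$ is a semialgebraic set of positive codimension. Fix a family outside it.

For $t>0$, let $\mu_i^t$ have mass $\frac1{n+1}$ at each point $z_i+tu_{ik}$, and mass $\frac2{n+1}$ spread uniformly over the ball of radius $t^2$ about $z_i$. Suppose that along a sequence $t\to0$ there are subspaces $\Gamma_t$ and points $x_t\in\Gamma_t$ of depth greater than $\frac1{n+1}$ for all the marginals. We may assume that $\Gamma_t\to\Gamma$.

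The point $x_t$ lies in the convex hull of the support of each marginal, so $\Gamma\in X$. Hence for some $i$ the vectors $\pi_\Gamma u_{ik}$ are linearly independent. For small $t$, the atoms of $(\Gamma_t)_*\mu_i^t$ are then affinely independent. Their affine hull is at distance at least $ct$ from $\pi_{\Gamma_t}z_i$, with $c>0$ independent of $t$, so it misses the projected ball. This contradicts Lemma~\ref{lem:shallow}.

\subsection{}
We prove (b). Take $2m+2$ affinely independent points in $\R^{2m+1}$. Call $2m-2$ of them $z_i,z_i'$, for $1\le i<m$, and let $E$ be the $3$-flat spanned by the other four. Given $\eps>0$, use \cite[Theorem 1.1]{BN} to choose a measure $\mu_m$ on $E$ for which every line of $E$ has depth less than $\frac25+\eps$. For $i<m$, let $\mu_i^t$ have mass $\frac13$ at $z_i'$, and mass $\frac23$ spread uniformly over the ball of radius $t$ about $z_i$.

Suppose that along a sequence $t\to0$ there are pairs $(\Gamma_t,x_t)$ of depth at least $\frac25+\eps$ for all $m$ measures. Let $V_t\in G$ be given by \eqref{eq:V}. We may assume that $V_t\to V$. By Lemma~\ref{lem:shallow}, the projection of $z_i'$ lies in the projection of the $i$-th ball, and therefore so does $x_t$. Hence all functions in $V$ vanish at the points $z_i$ and $z_i'$.

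It follows that $V$ restricts injectively to $E$. The restriction either contains the constants or consists of all affine functions vanishing on a line. In both cases $V$ contains a function $f$ with $\mu_m(f\ge0)<\frac25+\eps$. By \eqref{eq:usc}, so does $V_t$ for small $t$, a contradiction.\qed

\section{Proof of Theorem \ref{th:lines}}

The lower bound is Theorem~\ref{th:main}(b) with $m=1$. For the upper bounds we build a measure one coordinate at a time. The following lemma adapts the half-spaces of \cite[Section 3]{BN}.

\begin{lemma}\label{lem:stretch}
Let $\nu$ be an absolutely continuous measure supported in a box $B\subset\R^k$, and let $\eps>0$. Let $\mu$ be the distribution of $(\xi,K^u)\in\R^{k+1}$, where $\xi$ has distribution $\nu$, and $u$ is uniform on $[0,1]$ and independent of $\xi$. If $K$ is large enough, then for all $v,v'\in B$ and $0\le s\le t\le1$, the segment $I$ from $(v,K^s)$ to $(v',K^t)$ satisfies
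\[
\depth_\mu(I)\le\min\bigl\{\,t\depth_\nu([v,v']),\ \ 1-s,\ \ 1-t+t\depth_\nu(v)\,\bigr\}+\eps .
\]
\end{lemma}

\begin{proof}
Choose $\eta>0$ so that every slab of width $\eta$ has $\nu$-measure less than $\eps/3$. Put $R=\operatorname{diam}B+\eta$, and choose $K$ with $\kappa:=\log_K(R/\eta)<\eps/3$. Write the points of $\R^{k+1}$ as $(z,w)$. The half-space $\{w\ge K^s\}$ gives the second bound.

For the first bound, take an affine function $f$ with unit gradient such that $\min\{f(v),f(v')\}=0$ and $\nu(f\ge0)<\depth_\nu([v,v'])+\eps/3$. The half-space $\{f(z)+\eta\ge\eta w/K^t\}$ contains $I$. Points of the support of $\mu$ in it satisfy both $f(z)\ge-\eta$ and $u\le t+\kappa$. So its measure is at most $t\,\nu(f\ge-\eta)+\kappa$.

For the third bound, take $f$ with unit gradient such that $f(v)=0$ and $\nu(f\ge0)<\depth_\nu(v)+\eps/3$. The half-space $\{f(z)+Rw/K^t\ge0\}$ contains $I$. Points of the support in it satisfy $f(z)\ge-\eta$ or $u>t-\kappa$. So its measure is at most $1-t+\kappa+t\,\nu(f\ge-\eta)$.
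\end{proof}

\subsection{}
Fix $d\ge4$ and a small $\eps>0$. Let $\mu_1$ be uniform on $[0,1]$, and obtain $\mu_{k+1}$ from $\mu_k$ by Lemma~\ref{lem:stretch}. Some line $\ell$ has $\mu_d$-depth at least $\delta_d-\eps>0$. It meets the supporting box $B$ in a segment $[P,Q]$, possibly a point. This segment has the same depth as $\ell$. Indeed, if a closed half-space $H$ contains $[P,Q]$, then the convex set $B\setminus H$ is disjoint from $\ell$. It therefore lies on one side of a hyperplane through $\ell$, and the other side has measure at most $\mu_d(H)$.

Let $D_k,x_k,y_k$ be the $\mu_k$-depths of the projections of $[P,Q]$, $P$, $Q$ to the first $k$ coordinates, and put $D_0=x_0=y_0=1$. For $0\le k<d$, let $s_k\le t_k$ be the values of the uniform parameter $u$ at the two endpoints in coordinate $k+1$. Call the endpoint with value $s_k$ the \emph{lower} one at step $k$.

Let $\eps\to0$ along a sequence for which all these numbers converge and the lower endpoints do not change. Keep the same names for the limits. Then $D_d\ge\delta_d$. If $P$ is lower at step $k$, then Lemma~\ref{lem:stretch}, applied to the segment and to each endpoint, gives
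\begin{equation}\label{eq:rec}
\begin{gathered}
D_{k+1}\le\min\{t_kD_k,\ 1-s_k,\ 1-t_k+t_kx_k\},\\
x_{k+1}\le\min\{s_kx_k,\ 1-s_k\},\qquad y_{k+1}\le\min\{t_ky_k,\ 1-t_k\}.
\end{gathered}
\end{equation}
For $k=0$ these inequalities are immediate. If $Q$ is lower, exchange $x$ and $y$. By induction, $x_k,y_k\le\frac1{k+1}$.

We now rescale. Put $T=1/\delta_d$ and
\[
\Omega_k=t_k\cdots t_{d-1}T,\qquad X_k=\Omega_kx_k,\qquad Y_k=\Omega_ky_k,
\]
\[
b_k=\Omega_{k+1}-\Omega_k=(1-t_k)\Omega_{k+1},\qquad r_k=\max\{0,1-b_k\}.
\]
Then $\Omega_kD_k\ge\Omega_dD_d\ge1$, so $1\le\Omega_0\le\dots\le\Omega_d=T$. From $s_k\le t_k$ and $D_{k+1}\le1-s_k$ we get
\[
s_k\Omega_{k+1}\le\min\{\Omega_k,\ \Omega_{k+1}-1\}=\Omega_k-r_k .
\]
Multiplying \eqref{eq:rec} by $\Omega_{k+1}$ now gives, if $P$ is lower at step $k$,
\begin{equation}\label{eq:step}
b_k+X_k\ge1,\qquad X_{k+1}\le X_k\Bigl(1-\frac{r_k}{\Omega_k}\Bigr),\qquad Y_{k+1}\le\min\{Y_k,b_k\}.
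\end{equation}
In particular, both $X_k$ and $Y_k$ are non-increasing in $k$. We also have
\begin{equation}\label{eq:avg}
kX_k\le\Omega_k-1,\qquad kY_k\le\Omega_k-1 .
\end{equation}
This is clear for $k=0$. For the inductive step, with $P$ lower, use $X_{k+1}\le(\Omega_{k+1}-1)x_k$ with $x_k\le\frac1{k+1}$, and $(k+1)Y_{k+1}\le kY_k+b_k$.

Let $Z_k$ denote $X_k$ or $Y_k$, according to which endpoint is lower at step $k$. For $k\ge1$ put $E_k=(k-1)\bigl(\Omega_k-\frac{k+2}2\bigr)$. Then $E_1=0$ and, by \eqref{eq:step} and \eqref{eq:avg},
\begin{equation}\label{eq:E}
E_{k+1}-E_k=(\Omega_k-1-kZ_k)+k(b_k+Z_k-1)
\end{equation}
is a sum of two nonnegative terms. Thus $\Omega_k\ge\frac{k+2}2$ for $k\ge2$. For $k=d$ this recovers the theorem of Bukh and Nivasch.

\subsection{}
Suppose that $T=\frac{d+2}2$. Then $E_2=E_3=E_4=0$, so $\Omega_2=2$ and $\Omega_3=\frac52$, and \eqref{eq:E} gives $Z_2=Z_3=\frac12$. Since $r_2=\frac12$, step $2$ reduces the value of its lower endpoint to at most $\frac38$. So the other endpoint is lower at step $3$. By monotonicity, $X_2\ge\frac12$ and $Y_2\ge\frac12$.

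Now say that $P$ is lower at step $1$. Then $\frac12\le Y_2\le b_1=2-\Omega_1$, so $\Omega_1\le\frac32$. But then
\[
X_2\le(\Omega_2-1)x_1=\frac{X_1}{\Omega_1}\le\frac{\Omega_1-1}{\Omega_1}\le\frac13,
\]
a contradiction. Hence $\delta_d<\frac2{d+2}$.

\subsection{}
For the asymptotic bound put $h=\lceil d/2\rceil$ and $S=r_h+\dots+r_{d-1}$. For $h\le k<d$, let $\rho_k$ be the sum of the $r_i$ over those steps $h\le i<k$ that have the same lower endpoint as step $k$. By \eqref{eq:step} and \eqref{eq:avg},
\[
r_k\le Z_k\le\frac{\Omega_h}h\,\exp(-\rho_k/T),
\qquad\text{so}\qquad
r_k\Bigl(1+\frac{\rho_k}T\Bigr)\le\frac{\Omega_h}h .
\]
Split $S=S_P+S_Q$ according to the lower endpoint. Since $0\le r_k\le1$,
\[
\sum_{k=h}^{d-1}r_k\rho_k=\frac12\Bigl(S_P^2+S_Q^2-\sum_{k=h}^{d-1}r_k^2\Bigr)\ge\frac{S^2-2S}4 .
\]
Summing over the $d-h\le h$ steps therefore gives $S+\frac{S^2-2S}{4T}\le\Omega_h$. On the other hand, $r_k\ge1-b_k$ gives $S\ge d-h-T+\Omega_h$. Together with $\Omega_h\ge h/2$, these inequalities yield
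\[
S^2-2S\le4T(T-d+h),\qquad d-\frac h2-T\le S\le d .
\]
Let $\theta=\liminf_{d\to\infty}T/d$. Then either $\theta\ge\frac34$, or $(\frac34-\theta)^2\le4\theta(\theta-\frac12)$. In both cases $\theta\ge(1+2\sqrt7)/12$, as claimed.\qed

\section{Concluding remarks}

By \eqref{eq:usc} and the compactness of the Grassmannian, the property that all lines have depth less than a given number persists under weak approximation. So Theorem~\ref{th:lines} also refutes the centerflat conjecture in its original form, for finite point sets.

Three questions remain open. First, we have not removed the factor $2$ in \eqref{eq:threshold} for even $n\ge4$. Second, we do not know whether $N(m,n)-(m+n-1)$ has order $\lceil m/n\rceil$ for odd $n$ as well. Our proof does not extend, because the rational Euler class of a bundle of odd rank is zero. Third, Theorem~\ref{th:lines} places $d\,\delta_d$ between $1$ and $1.91$ for large $d$, and we do not know whether it tends to $1$.

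\end{document}
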